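\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,includeheadfoot,total={5.9in,9.5in}]{geometry}
\usepackage{hyperref}

\newtheorem*{algorithm*}{Algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}

\newcommand{\pw}{\mathrm{pw}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\overline{F}}

\begin{document}

\title{Token Jumping in Graphs of Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The token jumping problem asks whether one independent set of a graph can be turned into another by replacing one vertex at a time, keeping the set independent throughout. The problem is NP-hard on graphs of treewidth four, and it has been conjectured to be solvable in polynomial time on graphs of treewidth two. We prove this conjecture. Our algorithm works in the more general model of token addition and removal, with an arbitrary lower bound on the size of the intermediate sets. Whenever reconfiguration is possible in an $n$-vertex graph, it returns a sequence of $O(n^4)$ steps. The proof reduces the problem to the reconfiguration of bipartite pieces, which are two-terminal versions of the bistable graphs of de Berg, Jansen, and Mukherjee.
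\end{abstract}

\section{Introduction}

In independent set reconfiguration one is given two independent sets $I$ and $J$ of a graph, viewed as placements of tokens, and asks whether $I$ can be transformed into $J$ by small steps that preserve independence. In \emph{Token Jumping} (TJ)~\cite{KMM12} a step moves one token to an arbitrary vertex. In \emph{Token Sliding} (TS)~\cite{HD05} the token has to move along an edge. In \emph{Token Addition Removal} (TAR)~\cite{IDH11} a step adds or removes one token, and the number of tokens may not drop below a given threshold. Token jumping is equivalent to the special case of TAR in which the threshold is $|I|-1$.

Token jumping can be decided in polynomial time on even-hole-free graphs~\cite{KMM12}, which include forests, and on cactus graphs~\cite{MNRS18}. Unlike most classical graph problems, it does not become easy when the treewidth is bounded. Wrochna~\cite{W18} proved that it is PSPACE-complete for some constant bandwidth, and van der Zanden~\cite{Z15} extended this to planar graphs. Abbas, Hamieh, Mouawad, and Slim~\cite{AHMS26} recently showed that treewidth four suffices for NP-hardness. For graphs of bounded treewidth there are algorithms that are fixed-parameter tractable in the number of tokens~\cite{LMPRS18}, and there is an approximation scheme for the best TAR threshold~\cite{HOST26}. Bousquet and others conjectured that token jumping and token sliding are solvable in polynomial time at treewidth two (\cite[Conjecture~68]{B24}, as quoted in~\cite{AHMS26}). To our knowledge, the complexity of token jumping was unknown even for outerplanar graphs.

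De Berg, Jansen, and Mukherjee~\cite{BJM16} studied a different, extremal question: how many tokens must be moved at once, or taken off the graph, to make \emph{every} reconfiguration possible? Their main idea is to pass to the bipartite graph induced by $I\Delta J$ and to reconfigure it one \emph{bistable} subgraph at a time. A bistable graph is a connected bipartite graph whose two partite sets are its only maximum independent sets. They showed that the number of tokens that must be taken off such a piece is bounded by the pathwidth, and that it can be arbitrarily large at treewidth two. This does not decide individual instances, since a reconfiguration sequence may need vertices outside $I\Delta J$ and may move tokens around odd cycles.

\subparagraph*{Our contribution.} We prove the conjecture for token jumping. More generally, we show that TAR reconfiguration with any given threshold can be decided in polynomial time on graphs of treewidth at most two, and that $O(n^4)$ steps suffice in every positive instance (Theorem~\ref{thm:main}). This covers all outerplanar and all series-parallel graphs.

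The proof shows that at treewidth two the idea of reconfiguring bistable pieces can be made exact. Consider a part of the graph that is attached to the rest at two vertices. Its configurations are almost totally ordered by how useful they are to the rest of the graph: up to equivalence, any collection of them has one or two best elements. If there is one, the part can be left in that configuration. If there are two, we show that either some smaller part can be improved, or a bistable piece suffices to move between the two. The pathwidth bound of~\cite{BJM16} then implies that only $O(\log n)$ token counts are relevant in each piece, which makes dynamic programming run in polynomial time.

We use two further known techniques. The dynamic program is based on the typical sequences of Bodlaender and Kloks~\cite{BK96}. Lemma~\ref{lem:monotone} is a version of the uncrossing argument for monotonicity in graph searching~\cite{BS91}, and Lokshtanov and Mouawad~\cite{LM19} have used such monotonicity for reconfiguration in bipartite graphs. Our encoding of configurations on edges is in the spirit of constraint logic~\cite{HD05}.

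\subparagraph*{Applications.} By trying all thresholds, one solves the optimization problem of~\cite{HOST26} exactly on graphs of treewidth two. By taking complements, one obtains a polynomial-time algorithm for vertex cover reconfiguration on these graphs. Finally, every jump between \emph{maximum} independent sets is a slide, so token sliding for maximum independent sets is polynomial at treewidth two as well. The hard instances of~\cite{AHMS26} at treewidth four are of this kind.

\subparagraph*{Organization.} Section~\ref{sec:prelim} collects the known results that we need. Section~\ref{sec:basic} explains how we encode and compare configurations. Section~\ref{sec:bistable} solves the problem for bistable pieces, and Section~\ref{sec:frames} shows how such pieces can stand in for arbitrary parts of the graph. The algorithm is given in Section~\ref{sec:algorithm}.

\section{Preliminaries}\label{sec:prelim}

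Graphs are finite and simple. For an integer $\tau$, a \emph{$\tau$-sequence} is a sequence of independent sets of size at least $\tau$ in which consecutive sets differ in at most one vertex. We write $\pw(G)$ for the pathwidth of $G$. An $n$-vertex graph of treewidth at most two has pathwidth $O(\log n)$~\cite{B98}.

\begin{fact}[\cite{KMM12}]\label{fact:tj}
Two independent sets of size $k$ can be reconfigured into each other by token jumping if and only if they are joined by a $(k-1)$-sequence. Such a sequence can be converted in polynomial time into a sequence of jumps that is no longer.
\end{fact}

\begin{fact}[\cite{BJM16}]\label{fact:pw}
Any two independent sets of size $k$ in a graph $G$ are joined by a $\tau$-sequence with $\tau=k-\max(\pw(G),1)$.
\end{fact}

An \emph{extension} of a sequence is obtained by repeating some of its entries in place.

\begin{fact}[{\cite[Section~3]{BK96}}]\label{fact:typical}
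Every finite integer sequence has a \emph{typical sequence}, computable in polynomial time, such that the following holds.
\begin{enumerate}[{\normalfont (i)}]
\item If $a$ and $b$ have the same typical sequence, then they have extensions $a^*$ and $b^*$ of equal length with $a^*\leq b^*$ entrywise.
\item The sequences with entries in a fixed set of $k+1$ consecutive integers have at most $\frac83 4^k$ different typical sequences.
\end{enumerate}
\end{fact}

\subparagraph*{Sides.} From now on $G=(V,E)$ is a graph of treewidth at most two with $n\geq3$ vertices. In polynomial time we can add \emph{dummy} edges to $G$ so that it becomes a 2-tree~\cite{WC83}. This is a graph built from a triangle by repeatedly adding a vertex $w$ adjacent to both ends of an edge $uv$. The edges of $E$ are called \emph{real}.

Along with the 2-tree we build a tree $T$ whose leaves are the real and dummy edges. Its other vertices have degree three and are called \emph{nodes}. For the initial triangle, $T$ has one node and three leaves. When $w$ is added, we subdivide the edge of $T$ at the leaf $uv$, and attach to the subdividing node a new node with leaves $uw$ and $wv$.

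Each edge of $T$ splits the leaves into two sets $F$ and $\cF$, called \emph{sides}. By induction on the construction, exactly two vertices of $G$ are incident with both $F$ and $\cF$. They are the \emph{terminals} of these sides, and the other vertices incident with $F$ are its \emph{inner} vertices. Each node $t$ splits the leaves into the three \emph{sides at $t$}. Either these have the same terminals, and $t$ is a \emph{parallel} node, or their terminal pairs form a triangle, and $t$ is a \emph{series} node.

For a side $F$ with more than one edge there is a node whose sides are $F_1$, $F_2$, and $\cF$. We call it the \emph{node of $F$}, and we call $F_1$ and $F_2$ the \emph{children} of $F$. This also defines ancestors and descendants of sides. We denote the terminals of $F$ by $u$ and $v$. In the series case, $w$ denotes the common terminal of the children.

\subparagraph*{Supermodular functions.} Let $K$ be a finite set. A function $f$ on $\{0,1,2\}^K$ is \emph{supermodular} if $f(a\wedge b)+f(a\vee b)\geq f(a)+f(b)$ for all $a,b$, where $\wedge$ and $\vee$ are the coordinatewise minimum and maximum. A step of a path in $\{0,1,2\}^K$ changes at most one coordinate, by one.

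\begin{lemma}\label{lem:monotone}
Let $f$ be supermodular. If there is a path from $(0,\dots,0)$ to $(2,\dots,2)$ on which $f\geq\theta$, then there is a nondecreasing such path.
\end{lemma}
\begin{proof}
Call a point \emph{good} if it is reached from $(0,\dots,0)$ by a nondecreasing path on which $f\geq\theta$. We show that every point of the given path lies below a good point. This holds at the start and is preserved by downward steps. Consider an upward step from $a$ to $a'$, where $a\leq b$ and $b$ is good. Let $c$ maximize $f$ subject to $a\leq c\leq b$. For each point $p$ on the nondecreasing path to $b$ we have $f(p\vee c)\leq f(c)$, and hence $f(p\wedge c)\geq f(p)$. So $c$ is good. If $a'\leq c$ we are done. Otherwise $a'\wedge c=a$, and $a'\vee c$ is one step above $c$. It is good because $f(a'\vee c)\geq f(a')+f(c)-f(a)\geq\theta$.
\end{proof}

\section{Definitions and Basic Facts for Reconfiguration}\label{sec:basic}

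We describe a configuration by letting each edge forbid one or both of its ends. Configurations of disjoint sides can then be combined freely.

\subparagraph*{States and walks.} A \emph{state} $X$ on a set of edges assigns a nonempty set $X(e)\subseteq e$ to each real edge $e$, and the empty set to each dummy edge. It \emph{blocks} the vertices in these sets. It is \emph{oriented} if each real edge blocks exactly one of its ends. A \emph{move} adds a vertex to one set $X(e)$ or removes a vertex from it. A \emph{path} of states is a sequence in which consecutive states are equal or differ by a move. We write $X_F$ for the restriction of $X$ to $F$, and $X\cup Z$ for the union of states on disjoint edge sets.

\begin{proposition}\label{prop:states}
Let $K\subseteq E$ and $W\subseteq V$, and let $B$ be the graph on $W$ formed by the edges of $K$ inside $W$. For a state $X$ on $K$, let $I_W(X)$ be the set of vertices of $W$ that $X$ does not block. There is a path from $X$ to $Y$ on which $|I_W|\geq\tau$ if and only if $B$ has a $\tau$-sequence from $I_W(X)$ to $I_W(Y)$.
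\end{proposition}
\begin{proof}
The set $I_W(X)$ is independent in $B$, and a move changes it by at most one vertex. This gives one direction. For the other, associate with each independent set $I$ of $B$ the state $X^I(e)=e\setminus I$. If a state blocks no vertex of $I$, then it can be enlarged to $X^I$ by moves that block no vertex of $I$. This connects $X$ and $Y$ to the states associated with the ends of the $\tau$-sequence. It also connects the states associated with consecutive sets.
\end{proof}

Fix the threshold $\tau$. States on the set of all edges are denoted by lower-case letters, and $I(x)$ is the set of vertices not blocked by $x$. We call $x$ \emph{feasible} if $|I(x)|\geq\tau$. A \emph{walk} is a path of feasible states, and $y$ is \emph{reachable} from $x$ if a walk joins them. Every independent set is contained in $I(x)$ for some oriented $x$. By Proposition~\ref{prop:states}, it therefore suffices to decide reachability between oriented feasible states.

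\subparagraph*{Domination.} Let $X$ be a state on a side $F$. Let $s(X)$ be the number of inner vertices that it does not block. Its \emph{pattern} $P(X)$ is the set of terminals that it does not block, and its \emph{height} is
\[
h(X):=2s(X)+|P(X)|.
\]
For every state $Z$ on $\cF$ we have
\begin{equation}\label{eq:value}
|I(X\cup Z)|=s(X)+s(Z)+|P(X)\cap P(Z)|=\frac{h(X)+h(Z)-|P(X)\Delta P(Z)|}{2}.
\end{equation}
Two states \emph{match} at a common terminal if both or neither of them block it. Let $X_1,X_2$ be the restrictions of $X$ to the children of $F$. In the parallel case, $s(X)=s(X_1)+s(X_2)$ and $P(X)=P(X_1)\cap P(X_2)$. In the series case, $h(X)=h(X_1)+h(X_2)$ if $X_1$ and $X_2$ match at $w$, and $h(X)$ is smaller by one otherwise.

A state $X$ \emph{dominates} a state $Y$ on the same side if
\[
s(X)-s(Y)\geq|P(Y)\setminus P(X)|,\quad\text{or equivalently}\quad h(X)-h(Y)\geq|P(X)\Delta P(Y)|.
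\]
This relation is transitive. States with the same height and pattern are \emph{equivalent}.

\begin{lemma}\label{lem:domination}
Let $X$ and $Y$ be states on a side $F$.
\begin{enumerate}[{\normalfont (i)}]
\item Suppose $X$ dominates $Y$. Then $|I(X\cup Z)|\geq|I(Y\cup Z)|$ for every state $Z$ on $\cF$, and $X\cup Z$ dominates $Y\cup Z$ on every ancestor of $F$.
\item If $h(X)>h(Y)$, then $X$ dominates $Y$. If $h(X)=h(Y)$, then $X$ and $Y$ are equivalent or have complementary patterns.
\end{enumerate}
\end{lemma}
\begin{proof}
Replacing $Y$ by $X$ blocks at most $|P(Y)\setminus P(X)|$ additional terminals of $F$, and increases the number of unblocked inner vertices by at least as much. This gives~(i). For~(ii), note that $|P(X)\Delta P(Y)|$ is at most two and has the parity of $h(X)-h(Y)$.
\end{proof}

Suppose $X$ dominates all states that a walk takes on $F$. By Lemma~\ref{lem:domination}(i), replacing all of them by $X$ gives another walk. We call this \emph{parking} $F$ at $X$. We will use parking and Lemma~\ref{lem:domination} throughout without further reference.

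\section{Reconfiguration of Bistable Pieces}\label{sec:bistable}

In this section we first treat bipartite instances whose source and target sets are almost maximum. We then define two-terminal bistable pieces and analyze how three of them interact at a node.

\subsection{Reconfiguration of Bipartite Pairs}

Two states $X,Y$ form a \emph{bipartite pair} if there is a set $L\subseteq V$ such that $X(e)=e\cap L$ and $Y(e)=e\setminus L$ for every edge $e$ on which they differ. Let $K$ be the set of these edges. We identify the states that agree with $X$ outside $K$ with $\{0,1,2\}^K$, writing $0$, $1$, $2$ for $e\cap L$, $e$, $e\setminus L$. Suppose a vertex is not blocked by an edge outside $K$. If it lies in $L$, it is unblocked exactly when all its edges in $K$ have value $2$. Otherwise it is unblocked exactly when they all have value $0$. Hence, for each vertex, the indicator of being unblocked is supermodular and changes at most once along a nondecreasing path.

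\begin{proposition}\label{prop:dp}
Let $X,Y$ be a bipartite pair of states on $K\subseteq E$ that differ on every edge of $K$. Let $W\subseteq V$ and $m:=\min(|I_W(X)|,|I_W(Y)|)$, and suppose that $|I_W(Z)|\leq m+6$ for all states $Z$ on $K$. In polynomial time one can compute the largest $\theta$ for which there is a path from $X$ to $Y$ with $|I_W|\geq\theta$, together with such a path of $2|K|$ moves.
\end{proposition}
\begin{proof}
We try $\theta=m,m-1,\dots$ until we succeed. By Fact~\ref{fact:pw} and Proposition~\ref{prop:states}, this happens while $m-\theta=O(\log n)$. By Lemma~\ref{lem:monotone} it suffices to look for a nondecreasing path with $|I_W|\geq\theta$, which we call a \emph{solution}. In this proof, edges outside $K$ are treated as dummy edges, and $s$ and $P$ take only vertices of $W$ into account.

Let $Z$ be a state of a solution and let $F$ be a side. Both $Z_F\cup X_{\cF}$ and $X_F\cup Z_{\cF}$ have $|I_W|\leq m+6$, while $Z$ and $X$ have $|I_W|\geq\theta$. By~\eqref{eq:value},
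\begin{equation}\label{eq:narrow}
|s(Z_F)-s(X_F)|\leq m-\theta+8=O(\log n).
\end{equation}
A nondecreasing path on $F$ consists of at most three runs on which the pattern is constant. Its \emph{type} lists the pattern of each run and the typical sequence of the values of $s$ on that run. By Fact~\ref{fact:typical}(ii), the paths whose states satisfy~\eqref{eq:narrow} have $n^{O(1)}$ types.

\begin{claim}\label{claim:replace}
Take a solution and an initial part $\pi$ of its restriction to $F$. Let $\pi'$ be a nondecreasing path with the same ends and type as $\pi$. Then there is a solution with the same restriction to $\cF$, up to repetitions, in which $\pi$ is replaced by $\pi'$.
\end{claim}
\begin{claimproof}
Apply Fact~\ref{fact:typical}(i) to each run. This gives extensions of $\pi$ and $\pi'$ such that at every position the patterns are equal and $\pi'$ has at least as large a value of $s$. Follow the extension of $\pi'$. Whenever the extension of $\pi$ arrives at a new state, perform the moves on $\cF$ that the solution made while it was in that state. By~\eqref{eq:value} we have $|I_W|\geq\theta$ throughout. Then continue with the original solution.
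\end{claimproof}

Fix an edge of $T$, and process its two sides and their descendants bottom-up. For each side $F$ we store at most one nondecreasing path from $X_F$ to $Y_F$ of each type. For a single edge there is only one such path. Otherwise, consider each pair of stored paths $\pi_1,\pi_2$ of the children. For each pair $(i,j)$ we maintain a list of interleavings of the first $i$ moves of $\pi_1$ with the first $j$ moves of $\pi_2$. It is obtained by extending the entries for $(i-1,j)$ and $(i,j-1)$ by one move, discarding those that violate~\eqref{eq:narrow}, and keeping one of each type. Among the complete interleavings, over all $\pi_1,\pi_2$, we again keep one of each type. All this takes polynomial time.

Suppose a solution restricts to stored paths on the children of $F$. Apply Claim~\ref{claim:replace} to longer and longer initial parts of its restriction to $F$, each time substituting the listed path. This gives a solution that restricts to a stored path on $F$ and is unchanged on $\cF$. So if a solution exists, then some solution interleaves two stored paths of the sides of the fixed edge. For each pair of such paths we test this by a search in the grid of pairs $(i,j)$.
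\end{proof}

\subsection{Bistable Pieces with Two Terminals}

The following definition adapts the bistable graphs of~\cite{BJM16} to sides, with height taking the role of size.

\begin{definition}[Switch]\label{def:switch}
Let $\cS$ be a set of one or two states on a side. A state is \emph{intermediate} for $\cS$ if it agrees with the members of $\cS$ on every edge on which they all agree. We call $\cS$ a \emph{switch} if it is a bipartite pair, its members have equal heights and complementary patterns, and all other intermediate states have smaller height. A \emph{reference set} is a switch or a set consisting of one state.
\end{definition}

Both members of a switch dominate all other intermediate states. A terminal is blocked by exactly one member, so that member determines whether the terminal lies in $L$. This gives the following observation.

\begin{observation}\label{obs:glue}
Let $\{X_i,X_i'\}$ be switches on disjoint sides. If the states $X_i$ match at all common terminals, then $\bigcup_i X_i$ and $\bigcup_i X_i'$ form a bipartite pair.
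\end{observation}

A switch is \emph{odd} if its patterns are $\{u\}$ and $\{v\}$. Its members then have the same value of $s$. Otherwise it is \emph{even}. An even switch has an \emph{open} member $X^\circ$ with pattern $\{u,v\}$ and a \emph{closed} member $X^\bullet$ with pattern $\emptyset$. With $c:=s(X^\circ)$ we have $s(X^\bullet)=c+1$. For an even switch we define
\[
\mu:=\max_\pi\min_{Z\in\pi}\big(s(Z)+|P(Z)|\big)-c,\qquad \nu:=\max_\pi\min_{Z\in\pi}s(Z)-c,
\]
where $\pi$ ranges over the paths of intermediate states from $X^\circ$ to $X^\bullet$. Intuitively, $\mu$ measures how easy it is to change the switch when both terminals can hold a token, and $\nu$ when neither can. Intermediate states satisfy $s+|P|\leq c+2$. Hence Proposition~\ref{prop:dp} computes both numbers, with optimal paths. Here $W$ consists of the inner vertices not blocked by an edge on which the members agree, together with the terminals in the case of $\mu$. For an even switch $\cS_i$ we write $X_i^\circ,X_i^\bullet,c_i,\mu_i,\nu_i$.

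\subsection{Three Pieces at a Node}

Let $F_1,F_2,F_3$ be the sides at a node, with reference sets $\cS_1,\cS_2,\cS_3$. A \emph{corner} is a feasible state that restricts to a member of $\cS_i$ on each $F_i$. There are at most eight corners. A walk is \emph{plain} if it starts at a corner and takes only intermediate states on each side. Two corners are \emph{linked} if a plain walk joins them.

The \emph{shadow} of a plain walk at time $j$ is the union of the members most recently visited on the three sides. It dominates the state at time $j$ on each side, and consecutive shadows differ on at most one side. A \emph{crossing} of $F_i$ is a time interval in which $F_i$ goes from one member to the other without visiting a member in between.

\begin{observation}\label{obs:shadow}
The following holds for every plain walk.
\begin{enumerate}[{\normalfont (i)}]
\item Stopping at time $j$ and parking each side from its last visit to a member gives a plain walk, with the same shadows up to time $j$, that ends at the shadow at time $j$.
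\item Throughout a crossing of $F_i$, this side can be parked at either member.
\end{enumerate}
\end{observation}

For~(ii), note that both members dominate the states strictly inside the crossing. There is at least one such state, and the first and last step of the crossing change only $F_i$.

An \emph{exchange} is a walk between two corners that form a bipartite pair, in which only the edges on which these corners differ are moved. Every exchange is plain. The next lemma says that exchanges suffice, even if the three pieces together contain odd cycles.

\begin{lemma}\label{lem:corners}
Two corners are linked if and only if they are joined by a sequence of exchanges. Consequently, one can find in polynomial time all corners linked to a given corner, and plain walks of $O(n)$ moves to them.
\end{lemma}
\begin{proof}
Write $y\approx z$ if $y$ and $z$ are joined by exchanges. Given a plain walk from a corner $y$ to a corner $z$, we prove $y\approx z$ by induction on the number of moves. We may assume that there is a move and that no state is immediately repeated. If a side leaves a member and returns to it without visiting the other member, we park it and apply induction. So we may assume that the first move starts a crossing $[0,b]$, say of $F_1$ from $X$ to $X'$.

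Let $A:=F_2\cup F_3$, and let $\cA$ be the set of restrictions to $A$ of the shadows at times $0,\dots,b$. Parking $F_1$ at $X$ or at $X'$ during $[0,b]$ removes moves. In particular, there is a plain walk with fewer moves from $X'\cup y_A$ to $z$. By Observation~\ref{obs:shadow} and induction,
\[
y\approx X\cup Y\quad\text{and}\quad z\approx X'\cup y_A\approx X'\cup Y\qquad\text{for all }Y\in\cA.
\]
It therefore suffices to find $Y,Y'\in\cA$ with $X\cup Y\approx X'\cup Y'$. Every state on $A$ during $[0,b]$ is dominated by an element of $\cA$. Let $Y\in\cA$ have maximum height. If $Y$ dominates all of $\cA$, then parking $A$ at $Y$ gives an exchange from $X\cup Y$ to $X'\cup Y$. Otherwise some $Y'\in\cA$ has the same height as $Y$ and the complementary pattern. Call $F_2$ or $F_3$ \emph{active} if two different members occur on it in $\cA$. We distinguish three cases.

\textbf{Case 1: $h(X)$ and $h(Y)$ have different parities.} By~\eqref{eq:value}, all states on $F_1$ during the crossing have height at least $2\tau-h(Y)$. Height is supermodular on the intermediate states. By Lemma~\ref{lem:monotone} there is a nondecreasing path from $X$ to $X'$ with the same bound. On this path each terminal changes once, so exactly one pattern other than $P(X)$ and $P(X')$ occurs. That pattern is $P(Y)$ or $P(Y')$, say $P(Y)$. Every state $Z$ of the path then has $|P(Z)\Delta P(Y)|\leq1$, and~\eqref{eq:value} gives $|I(Z\cup Y)|\geq\tau-\frac12$. As the left side is an integer, we obtain an exchange from $X\cup Y$ to $X'\cup Y$.

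\textbf{Case 2: the parities are equal, and $Y$ and $Y'$ differ on every active side.} Choose the names so that $P(Y)=P(X)$. We check that Observation~\ref{obs:glue} applies to the sides on which $X\cup Y$ and $X'\cup Y'$ differ. At a series node, $Y$ and $Y'$ differ on both $F_2$ and $F_3$, since both terminals of $A$ change. Some element of $\cA$ differs from $Y$ on exactly one of these sides. It is not higher than $Y$, so the two parts of $Y$ match at their common terminal. At a parallel node, $P(Y)$ and $P(Y')$ can be complementary only if each part of $Y$ that changes has pattern $P(Y)$. So in both cases $X\cup Y$ and $X'\cup Y'$ form a bipartite pair.

Walk from $X\cup Y$ to $y$, follow the crossing, go back through $[0,b]$ with $F_1$ parked at $X'$, and walk on to $X'\cup Y'$. The first and last of these walks come from Observation~\ref{obs:shadow}. A side among $F_2,F_3$ that is not active can be parked throughout. The result is an exchange.

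\textbf{Case 3: the parities are equal, and $Y$ and $Y'$ agree on an active side.} Say this side is $F_2$. Then the node is parallel, $\cS_2$ is even, and $Y$ and $Y'$ are open on $F_2$. If $\cS_3$ were odd, then an element of $\cA$ that is closed on $F_2$ would be higher than $Y$. So $\cS_3$ is even, and by parity so is $\cS_1$. Choose the names so that $Y=X_2^\circ\cup X_3^\bullet$, and let $Y^*:=X_2^\bullet\cup X_3^\bullet$. Since $Y^*$ is higher than $Y$, parking $A$ at $Y^*$ shows that $X\cup Y^*\approx X'\cup Y^*$.

As $F_2$ is active, it has a crossing strictly inside $[0,b]$. During that crossing $F_1$ has height at most $2c_1+1$, so it has $s\leq c_1$ and $s+|P|\leq c_1+1$. The side $F_3$ is closed or has $s\leq c_3$. Hence the state on $F_1\cup F_3$ satisfies $s+|P|\leq c_1+c_3+1$, and is dominated by both $X\cup X_3^\bullet$ and $X'\cup X_3^\bullet$. Parking at these states gives $X\cup Y\approx X\cup Y^*$ and $X'\cup Y\approx X'\cup Y^*$. This completes the induction.

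For the algorithm, we test every bipartite pair of corners using Proposition~\ref{prop:dp}. We let $K$ be the set of edges on which they differ, and $W$ the set of vertices not blocked by the other edges. Every state under consideration is dominated on each side by a union of members. Two such unions differ in $|I|$ by at most six, namely at most one for each side and one for each terminal. So the proposition applies. A sequence of at most seven exchanges is needed to reach any linked corner.
\end{proof}

\section{Reduction to Bistable Pieces}\label{sec:frames}

We now construct reference sets for arbitrary sides. We show that a walk that stays below these reference sets can be replaced by one that uses only intermediate states.

\subsection{Construction of Reference Sets}

\begin{definition}[Completion]\label{def:completion}
Let the children $F_1,F_2$ of $F$ have reference sets $\cS_1,\cS_2$, and let $X=X_1\cup X_2$ with $X_i\in\cS_i$. If $\cS_i$ is a switch, let $X_i'$ be its other member. A \emph{completion} of $X$ is a set given by one of the following rules, with either numbering of the children.
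\begin{enumerate}[{\normalfont (R1)}]
\item The set $\{X,X_1'\cup X_2'\}$, if $\cS_1$ and $\cS_2$ are switches, $X_1$ and $X_2$ match at all common terminals, and in the parallel case both switches are odd.
\item The set $\{X,X_1'\cup X_2\}$, if the node is parallel, $\cS_1$ is a switch, and $P(X_2)=\{u,v\}$. If $\cS_1$ and $\cS_2$ are both even switches, we also require $\mu_1\geq\nu_2+2$.
\item The set $\{X\}$, if neither (R1) nor (R2) applies with either numbering.
\end{enumerate}
\end{definition}

A completion of $X$ is also a completion of its other member, if it has one. The inequality in (R2) will ensure that the first switch can be changed whenever the second one can.

\begin{lemma}\label{lem:completion}
Every completion is a reference set. Moreover, suppose (R1) applies and $Y=Y_1\cup Y_2$ satisfies $h(Y_i)\leq h(X_i)$ for $i=1,2$. Then $h(Y)\leq h(X)$, with equality only if $Y_1,Y_2$ are equivalent to $X_1,X_2$ or to $X_1',X_2'$.
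\end{lemma}
\begin{proof}
We start with the second statement. In the series case $h(Y)\leq h(Y_1)+h(Y_2)\leq h(X)$, and equality forces $Y_1,Y_2$ to be equivalent to members that match at $w$. In the parallel case both switches are odd, so $s(Y_i)\leq s(X_i)$. If $P(Y)=\{u,v\}$, then both inequalities are strict and $h(Y)<h(X)$. Otherwise $h(Y)\leq2s(X)+1=h(X)$. Equality forces $s(Y_i)=s(X_i)$ and $|P(Y)|=1$, and then $P(Y_i)=P(Y)$ for $i=1,2$.

Together with Observation~\ref{obs:glue}, this shows that (R1) gives a switch. Rule (R2) gives a switch because adding $X_2$ increases $s$ by a constant and leaves patterns unchanged.
\end{proof}

\begin{definition}[Frame]\label{def:frame}
A \emph{frame} on a side assigns a reference set $\cS(F)$ to this side and to each descendant $F$, as follows. For a single edge, $\cS(F)$ consists of all oriented states. Otherwise $\cS(F)$ is a completion of a union of members of $\cS(F_1)$ and $\cS(F_2)$.

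Every state on a single edge \emph{fits} the frame. A state $Y$ on a larger side $F$ \emph{fits} if its restrictions to the children fit, and they are dominated by members $Z_1\in\cS(F_1)$ and $Z_2\in\cS(F_2)$ for which $Z_1\cup Z_2$ is dominated by a member of $\cS(F)$. A walk fits if all its states do.
\end{definition}

The oriented states of a real edge form an odd switch. For any oriented state $X$ on $F$, a frame with $X\in\cS(F)$ can be built bottom-up in polynomial time. Members of $\cS(F)$ restrict to members on all descendants, and every state that fits is dominated by a member of $\cS(F)$.

Intermediate states restrict to intermediate states on all descendants, and they fit. Indeed, by induction their restrictions to the children fit. If we replace these restrictions by dominating members, the union is again intermediate for $\cS(F)$, and is therefore dominated by a member.

\subsection{Replacing a Side by Its Bistable Piece}

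\begin{lemma}\label{lem:simulation}
Let a walk from $x$ to $y$ fit a frame on $F$, and let $x_F$ be equivalent to $X\in\cS(F)$. Then there are a member $X^*\in\cS(F)$ that dominates $y_F$ and a walk from $X\cup x_{\cF}$ to $X^*\cup y_{\cF}$ that takes only intermediate states on $F$ and makes the same sequence of moves on $\cF$.

If the given walk takes only intermediate states on the children of $F$, then the new walk can be found in polynomial time and is longer by a factor of at most $O(n)$.
\end{lemma}
\begin{proof}
We use induction on $|F|$. If $\cS(F)$ has one member, we park $F$ at it. So assume it is a switch. A \emph{peak} is a time at which the state on $F$ is equivalent to a member. At all other times the state is lower, and is dominated by both members. We park $F$ after the last peak, and between consecutive peaks that belong to the same member.

It remains to treat an interval $[a,b]$ between consecutive peaks that belong to different members. We must go from the first member to the second through intermediate states, keeping the moves on $\cF$. As in Observation~\ref{obs:shadow}(ii), $F$ can be parked at either member throughout $[a,b]$. For a single edge there is nothing to do. Otherwise we use the notation of Definition~\ref{def:completion}.

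\textbf{Case 1: rule (R1).} By Lemma~\ref{lem:completion}, at times $a$ and $b$ the states on the children are equivalent to the corresponding members. Apply induction first to $F_1$ and then to $F_2$.

\textbf{Case 2: rule (R2), where $\cS_1,\cS_2$ are not both even switches.} We claim that $X_2$ dominates all states taken on $F_2$. This is clear if $\cS_2=\{X_2\}$. Otherwise $\cS_2$ is even and $\cS_1$ is odd. The union of $X_2^\bullet$ with a member of $\cS_1$ is then higher than the members of $\cS(F)$, so the member $Z_2$ in Definition~\ref{def:frame} must be $X_2$. Hence we can park $F_2$ at $X_2$. The times $a$ and $b$ remain peaks, so at these times the states on $F_1$ are equivalent to the two members of $\cS_1$. Apply induction to $F_1$.

\textbf{Case 3: rule (R2) with two even switches.} Reversing the interval if necessary, assume that $F$ has pattern $\{u,v\}$ at time $a$. Then $F$ has $s=c_1+c_2$ at that time, so both children are equivalent to their open members. At time $b$ it has $s=c_1+c_2+1$, so some child is equivalent to its closed member. Let $j$ be the first time in $[a,b]$ at which this holds for a child $F_i$. On $[a,j]$ we park the other child at its open member and apply induction to $F_i$.

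If $i=1$, we have reached the closed member of $\cS(F)$, and we park $F$ there until time $b$. Suppose $i=2$. We have obtained a walk in which $F_1$ is open and $F_2$ goes from open to closed through intermediate states. At some moment of this walk $F_2$ has $s\leq c_2+\nu_2$. Let $Z$ be the state on $\cF$ at that moment. By~\eqref{eq:value} and (R2),
\[
\tau\leq c_1+c_2+\nu_2+s(Z)+|P(Z)|\leq(c_1+\mu_1)+c_2+s(Z)+|P(Z)|-2.
\]
There is a path of intermediate states $Y$ from $X_1^\circ$ to $X_1^\bullet$ with $s(Y)+|P(Y)|\geq c_1+\mu_1$. Since $|P(Y)\cap P(Z)|\geq|P(Y)|+|P(Z)|-2$, all states $Y\cup X_2^\circ\cup Z$ are feasible. So we keep $F$ at its open member until $\cF$ reaches $Z$, then follow this path, and keep $F$ at its closed member until time $b$.

If the walk takes only intermediate states on the children, the appeals to induction can be omitted. We then only park sides and insert at most one path of $O(n)$ moves per interval.
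\end{proof}

Applying Lemma~\ref{lem:simulation} to the three sides at a node in turn gives the following.

\begin{corollary}\label{cor:corner}
Let frames on the three sides at a node be given. If a walk from a corner $z$ to a state $y$ fits these frames, then some corner linked to $z$ dominates $y$ on all three sides.
\end{corollary}

The next lemma is the central step. It says that a walk can exceed a completion only if a higher corner is available, which we can detect using Lemma~\ref{lem:corners}.

\begin{lemma}\label{lem:key}
Let $F$ have children $F_1,F_2$, and let frames on $F_1$, $F_2$, and $\cF$ be given. Let $z$ be a corner such that no corner linked to $z$ is higher than $z$ on $F$. Extend the frames on the children to $F$ by a completion $\cS(F)$ of $z_F$. Then every walk from $z$ that fits the three given frames also fits the frame on $F$.
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:corner}, it suffices to show that every corner $y$ linked to $z$ is dominated on $F$ by a member of $\cS(F)$. Write $z_F=X=X_1\cup X_2$ and $y_F=Y=Y_1\cup Y_2$. We have $h(Y)\leq h(X)$. So the claim can fail only if $\cS(F)=\{X\}$, the heights are equal, and the patterns are complementary. We show that (R1) or (R2) then applies, which is a contradiction. By Observation~\ref{obs:shadow}(i), no shadow of a plain walk from $z$ is higher than $X$ on $F$.

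\textbf{Case 1: the node is a series node.} Both terminals of $F$ change, so $Y_i=X_i'$ for $i=1,2$. On a plain walk from $z$ to $y$, some shadow differs from $X$ on exactly one child. It is not higher than $X$, so $X_1$ and $X_2$ match at $w$, and (R1) applies.

\textbf{Case 2: the node is parallel and $|P(X)|=1$.} Say $P(X)=\{u\}$. Then $u\in P(X_i)$ and $v\in P(Y_i)$. For each $i$, either $Y_i=X_i'$ and $P(X_i)=\{u\}$, or $Y_i=X_i$ and $P(X_i)=\{u,v\}$. If the first alternative holds for both children, then (R1) applies. Otherwise it holds for exactly one child, and (R2) applies.

\textbf{Case 3: the node is parallel and $|P(X)|\neq1$.} One of $X,Y$ has pattern $\{u,v\}$ on both children. The other has a value of $s$ that is larger by one, so it is obtained by closing exactly one even switch. If the reference set of the other child has one member, then (R2) applies. So assume that both are even switches. No shadow has both children closed, since it would be higher than $X$.

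Take a plain walk from $z$ to $y$, and number the children so that $F_1$ is the first to complete a crossing. The shadows at the two ends of this crossing have $X_2$ on $F_2$, so $X_2=X_2^\circ$. Stop the walk at the end of the crossing and park $F_2$ at $X_2^\circ$. Assume that (R2) does not apply, so that $\mu_1\leq\nu_2+1$. At some moment of the crossing, $F_1$ has $s+|P|\leq c_1+\mu_1$. Let $Z$ be the state on $\cF$ at that moment. By~\eqref{eq:value},
\begin{equation}\label{eq:close}
\tau\leq c_1+\mu_1+c_2+s(Z)\leq(c_1+1)+(c_2+\nu_2)+s(Z).
\end{equation}
There is a plain walk from $z$ to $X_1^\bullet\cup X_2^\circ\cup Z$: go to the end of the crossing at which $F_1$ is closed, and then move through the crossing with $F_1$ parked there. By~\eqref{eq:close} we can continue by closing $F_2$ along a path that attains $\nu_2$. The final shadow has both children closed, a contradiction.
\end{proof}

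\section{Algorithm for Token Addition Removal Reconfiguration}\label{sec:algorithm}

Fix a node $r$ as the root of $T$. The three sides at $r$ and their descendants are the \emph{rooted} sides. For a node $t\neq r$, let $F_t$ be the rooted side whose node is $t$. An oriented feasible state $x$ is \emph{stable} if no state reachable from $x$ is higher than $x$ on any rooted side. The algorithm first moves the source and the target to stable states, and then compares these.

\subsection{Finding a Stable State}

Let $x$ be an oriented feasible state, and let frames on the three sides at $r$ be given for which $x$ is a corner. The following procedure provides each node $t$ with a frame on its remaining side $\cF_t$, a corner $x^t$, and a walk $Q_t$ from $x$ to $x^t$.

\begin{algorithm*}[Sweep]
Let $x^r:=x$ and let $Q_r$ have no moves. Process the other nodes top-down. For a node $t$ with parent $p$, do the following.
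\begin{enumerate}
\item Among the corners at $p$ that are linked to $x^p$, let $x^t$ be one that is highest on $\cF_t$.
\item Let $Q_t$ be $Q_p$ followed by a plain walk at $p$ from $x^p$ to $x^t$.
\item Let $\cS(\cF_t)$ be a completion of the restriction of $x^t$ to $\cF_t$.
\end{enumerate}
\end{algorithm*}

The sides at $p$ are $F_t$ and the two children of $\cF_t$. So the last step is well defined, $x^t$ restricts to a member of $\cS(F_t)$, and $x^t$ is a corner at $t$. By Lemma~\ref{lem:corners} the sweep takes polynomial time and each $Q_t$ has $O(n^2)$ moves. The walk $Q_t$ takes only intermediate states on $F_t$, since each of its parts does so on $F_t$ or on an ancestor of $F_t$.

\begin{lemma}\label{lem:sweep}
For every node $t$, the three frames at $t$ are fitted by $Q_t$ and by every walk from $x$ that fits the three frames at $r$.
\end{lemma}
\begin{proof}
We use induction from the root. Let $p$ be the parent of $t$. Intermediate states fit, so $Q_t$ fits the frames at $p$. Let $Q$ be any walk from $x$ that fits the frames at $p$. The reverse of $Q_t$ followed by $Q$ starts at $x^t$, and by Lemma~\ref{lem:key} it fits the frame on $\cF_t$. Since $Q$ fits the frame on $F_t$, it also fits the frames on the children of $F_t$.
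\end{proof}

Call a node $t\neq r$ \emph{improving} if some corner at $t$ linked to $x^t$ is higher than $x$ on $F_t$.

\begin{lemma}\label{lem:closed}
If no node is improving, then every walk from $x$ fits the three frames at $r$. In particular, $x$ is stable.
\end{lemma}
\begin{proof}
Otherwise, take a walk $Q$ from $x$ in which only the last state $y$ does not fit. Let $F$ be a minimal rooted side on which $y$ does not fit. It is not a single edge, so $F=F_t$ for a node $t$. All states before $y$ fit the frames at $t$ by Lemma~\ref{lem:sweep}. The last move is in $F$, so $y$ fits on $\cF$. By minimality it fits on the children of $F$. Hence the reverse of $Q_t$ followed by $Q$ is a walk from $x^t$ that fits the three frames at $t$. Since $t$ is not improving, Lemma~\ref{lem:key} shows that $y$ fits on $F$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:stable}
From any oriented feasible state, a walk of $O(n^4)$ moves to a stable state can be found in polynomial time.
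\end{proposition}
\begin{proof}
Build frames for the current state $x$ and run the sweep. If no node is improving, we are done by Lemma~\ref{lem:closed}. Otherwise let $t$ be improving, let $F:=F_t$, and take a plain walk from $x^t$ to a corner that is higher on $F$. Let $y$ be its first shadow that is higher than $x$ on $F$. Follow $Q_t$ and then the walk to $y$ given by Observation~\ref{obs:shadow}(i). The state $y_F$ dominates every state taken on $F$ along the way, because the states of $Q_t$ and the earlier shadows are lower on $F$. So we can walk back with $F$ parked at $y_F$. After $O(n^2)$ moves in total we arrive at the oriented state $x':=y_F\cup x_{\cF}$.

On $F$ the state $x'$ is higher than $x$, and on the ancestors of $F$ it is at least as high. On each proper descendant of $F$ both states restrict to members of the same reference set, so their heights are equal. They coincide on all other rooted sides. Thus replacing $x$ by $x'$ increases the sum of the heights on the rooted sides. This sum is a nonnegative integer of size $O(n^2)$, so there are $O(n^2)$ rounds.
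\end{proof}

\subsection{Comparing Two Stable States}

\begin{proposition}\label{prop:compare}
For stable states $x$ and $y$, one can decide in polynomial time whether $y$ is reachable from $x$, and if so find a walk of $O(n^4)$ moves.
\end{proposition}
\begin{proof}
If $x$ and $y$ have different heights on some rooted side, then by stability we can reject. Otherwise we build frames for $x$ and process the rooted sides bottom-up. We will change $x$ along walks and change the frames, maintaining the following invariant:
\begin{quote}
The state $x$ is a stable corner at $r$, it has the same height as $y$ on every rooted side, and $y_F\in\cS(F)$ for every processed side $F$.
\end{quote}
Single edges need no processing, since $y$ is oriented. Let $F=F_t$ be a side whose children $F_1,F_2$ have been processed, and run the sweep. No node is improving, since $x$ is stable.

\begin{claim}\label{claim:target}
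If $y$ is reachable from $x$, then some corner $z$ at $t$ linked to $x^t$ has $z_F=y_F$.
\end{claim}
\begin{claimproof}
By Lemmas~\ref{lem:sweep} and~\ref{lem:closed}, the reverse of $Q_t$ followed by a walk from $x$ to $y$ fits the frames at $t$. By Corollary~\ref{cor:corner}, some corner $z$ linked to $x^t$ dominates $y$ on $F_1$ and $F_2$. Both $z_{F_i}$ and $y_{F_i}$ belong to $\cS(F_i)$, and distinct members do not dominate each other. Hence $z_F=y_F$.
\end{claimproof}

We search for such a corner $z$ using Lemma~\ref{lem:corners}, and reject if there is none. Otherwise we replace $\cS(F)$ by a completion of $y_F$. No corner linked to $z$ is higher than $z$ on $F$, because $x$ is stable and $h(y_F)=h(x_F)$. Consider the plain walk from $z$ to $x^t$ followed by the reverse of $Q_t$. By Lemmas~\ref{lem:key} and~\ref{lem:sweep} it fits the new frame on $F$, and it takes only intermediate states on $F_1$ and $F_2$. Lemma~\ref{lem:simulation} turns it into a walk of $O(n^3)$ moves from $z$ to a state $x':=X^*\cup x_{\cF}$, where $X^*$ belongs to the new set $\cS(F)$ and dominates $x_F$.

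The state $x'$ is reachable from $x$. As in the proof of Proposition~\ref{prop:stable}, it is at least as high as $x$ on every rooted side. By stability the heights are equal, and $x'$ is stable. We replace $x$ by $x'$ and rebuild the reference sets of the proper ancestors of $F$, none of which has been processed yet. The invariant now holds with $F$ processed.

When all rooted sides have been processed, both $x$ and $y$ are corners at $r$. By Lemma~\ref{lem:closed} and Corollary~\ref{cor:corner}, the argument of Claim~\ref{claim:target} shows that $y$ is reachable from $x$ if and only if they are linked. We decide this using Lemma~\ref{lem:corners}. There are $O(n)$ rooted sides, so the resulting walk has $O(n^4)$ moves.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $G$ be an $n$-vertex graph of treewidth at most two, let $I$ and $J$ be independent sets of $G$, and let $\tau$ be an integer. In polynomial time one can decide whether there is a $\tau$-sequence from $I$ to $J$, and if so find one of length $O(n^4)$. In particular, token jumping is solvable in polynomial time on graphs of treewidth at most two, and $O(n^4)$ jumps suffice in every positive instance.
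\end{theorem}
\begin{proof}
We may assume that $n\geq3$ and $\tau\leq\min(|I|,|J|)$. Choose oriented states $x$ and $y$ with $I\subseteq I(x)$ and $J\subseteq I(y)$. Adding vertices gives $\tau$-sequences from $I$ to $I(x)$ and from $J$ to $I(y)$. By Proposition~\ref{prop:states}, the required sequence exists if and only if $y$ is reachable from $x$. Move both states to stable states using Proposition~\ref{prop:stable}, and compare these using Proposition~\ref{prop:compare}. The sets of unblocked vertices along the resulting walk form a $\tau$-sequence. The statement on token jumping follows from Fact~\ref{fact:tj}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that token jumping and TAR reconfiguration are solvable in polynomial time on graphs of treewidth two. The degree of the polynomial is large because of the typical sequences in Proposition~\ref{prop:dp}, and we have not tried to reduce it. Our arguments let tokens move between distant parts of the graph, so they do not apply to token sliding for independent sets that are not maximum.

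Together with the hardness result of~\cite{AHMS26}, Theorem~\ref{thm:main} leaves three as the only value of the treewidth for which token jumping is known neither to be polynomial nor to be NP-hard. The proof relies on Lemma~\ref{lem:domination}(ii), which fails for sides with three terminals: four inequivalent states can then have the same height, and a higher state need not dominate a lower one. Determining the complexity at treewidth three is the main question that remains.

{\small
\begin{thebibliography}{99}

\bibitem{AHMS26} H.~Abbas, H.~Hamieh, A.~E. Mouawad, and A.~Slim. Independent set reconfiguration is hard at treewidth four. arXiv:2611.20205, 2026.

\bibitem{BJM16} M.~de Berg, B.~M.~P. Jansen, and D.~Mukherjee. Independent set reconfiguration thresholds of hereditary graph classes. arXiv:1610.03766, 2016.

\bibitem{BS91} D.~Bienstock and P.~Seymour. Monotonicity in graph searching. \emph{J. Algorithms}, 12(2):239--245, 1991.

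\bibitem{B98} H.~L. Bodlaender. A partial $k$-arboretum of graphs with bounded treewidth. \emph{Theoret. Comput. Sci.}, 209:1--45, 1998.

\bibitem{BK96} H.~L. Bodlaender and T.~Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. \emph{J. Algorithms}, 21(2):358--402, 1996.

\bibitem{B24} N.~Bousquet. \emph{A Journey on Configuration Graphs}. Habilitation thesis, 2024.

\bibitem{HD05} R.~A. Hearn and E.~D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret. Comput. Sci.}, 343:72--96, 2005.

\bibitem{HOST26} H.~P. Hoang, N.~Ohsaka, R.~Saito, and Y.~Tamura. On (in)approximability of MaxMin independent set reconfiguration. arXiv:2604.26714, 2026.

\bibitem{IDH11} T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno. On the complexity of reconfiguration problems. \emph{Theoret. Comput. Sci.}, 412:1054--1065, 2011.

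\bibitem{KMM12} M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}. Complexity of independent set reconfigurability problems. \emph{Theoret. Comput. Sci.}, 439:9--15, 2012.

\bibitem{LM19} D.~Lokshtanov and A.~E. Mouawad. The complexity of independent set reconfiguration on bipartite graphs. \emph{ACM Trans. Algorithms}, 15(1), Article~7, 2019.

\bibitem{LMPRS18} D.~Lokshtanov, A.~E. Mouawad, F.~Panolan, M.~S. Ramanujan, and S.~Saurabh. Reconfiguration on sparse graphs. \emph{J. Comput. System Sci.}, 95:122--131, 2018.

\bibitem{MNRS18} A.~E. Mouawad, N.~Nishimura, V.~Raman, and S.~Siebertz. Vertex cover reconfiguration and beyond. \emph{Algorithms}, 11(2):20, 2018.

\bibitem{WC83} J.~A. Wald and C.~J. Colbourn. Steiner trees, partial 2-trees, and minimum IFI networks. \emph{Networks}, 13(2):159--167, 1983.

\bibitem{W18} M.~Wrochna. Reconfiguration in bounded bandwidth and tree-depth. \emph{J. Comput. System Sci.}, 93:1--10, 2018.

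\bibitem{Z15} T.~C. van der Zanden. Parameterized complexity of graph constraint logic. In \emph{Proc. IPEC 2015}, pages 282--293, 2015.

\end{thebibliography}}

\end{document}
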